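# Mean convexity and extremals of the Hardy–Sobolev inequality with full boundary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best constant of the Hardy–Sobolev inequality with weight $\operatorname{dist}(x,\partial\Omega)^{-s}$ on a smooth bounded domain $\Omega\subset\mathbb R^N$, $N\ge3$. For all sufficiently small $s$, we prove that it is attained if and only if the mean curvature of $\partial\Omega$ is negative somewhere. This answers two questions of Sun and Wang near the Sobolev exponent, in every dimension and with no assumption on the zero set of the mean curvature. The main ingredient is a sharp theorem of Koebe type: the harmonic radius is at most twice the distance to the boundary if and only if the domain is weakly mean convex.

## 1. Introduction

### 1.1. Statement of main results

Throughout, $N\ge3$, $2^*=\frac{2N}{N-2}$, and $\Omega\subset\mathbb R^N$ is a bounded domain with $C^\infty$ boundary. We write $\delta$ for the distance to $\partial\Omega$ and $H$ for the sum of the principal curvatures, with $H>0$ for balls. The inequalities of Hardy and Sobolev read

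$$\mu^H(\Omega)\int_\Omega\frac{u^2}{\delta^2}\le\int_\Omega|\nabla u|^2,\qquad S\Big(\int_\Omega|u|^{2^*}\Big)^{2/2^*}\le\int_\Omega|\nabla u|^2 .\tag{1.1}$$

The best constant $S$ does not depend on $\Omega$. The best constant $\mu^H(\Omega)$ has its half-space value $1/4$ when $\Omega$ is weakly mean convex, that is, when $H\ge0$ [10]. Between the two lies the Hardy–Sobolev inequality, with best constant

$$\mu_p(\Omega)=\inf_{0\ne u\in H^1_0(\Omega)}\frac{\int_\Omega|\nabla u|^2}{\big(\int_\Omega|u|^p\delta^{-s}\big)^{2/p}},\qquad s\in(0,2),\quad p=\frac{2(N-s)}{N-2}.$$

It was studied by Chen and Li [6] and by Wang and Zhu [14].

**Theorem A** ([14]). *The constant $\mu_p(\mathbb R^N_+)$ is attained. One has $\mu_p(\Omega)\le\mu_p(\mathbb R^N_+)$, and $\mu_p(\Omega)$ is attained if this inequality is strict.*

Sun and Wang [13] asked which domains give strict inequality, and whether convex domains have the half-space constant and no extremal. For the planar version of the problem they found a complete answer: on a bounded $C^2$ domain, the constant is attained exactly when the domain is not convex. In higher dimensions they proved the following.

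**Theorem B** ([13]).
1. *If $H<0$ somewhere, then $\mu_p(\Omega)<\mu_p(\mathbb R^N_+)$.*
2. *The same holds if $N\ge18$, $s=1+2/N$, and $H$ vanishes at a non-umbilic point.*
3. *If $\Omega$ is sufficiently $C^2$-close to a ball, then $\mu_p(\Omega)=\mu_p(\mathbb R^N_+)$, and it is not attained.*

Our first theorem extends the planar characterization to all dimensions, for $p$ near $2^*$. Mean convexity takes the place of convexity.

**Theorem 1.1.** *There is $s_0=s_0(\Omega)>0$ such that, for $0<s<s_0$, the following are equivalent:*
1. *$H\ge0$ on $\partial\Omega$;*
2. *$\mu_p(\Omega)=\mu_p(\mathbb R^N_+)$;*
3. *$\mu_p(\Omega)$ is not attained.*

The domain may have any topology, and $H$ may vanish on open sets or to infinite order.

To state the geometric result behind this, put $\sigma=|\mathbb S^{N-1}|$ and $c_N=(N-2)\sigma$. The Dirichlet Green function and the *harmonic radius* [2] are

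$$G(x,y)=c_N^{-1}\big(|x-y|^{2-N}-h(x,y)\big),\qquad \mathfrak r(y)=h(y,y)^{-1/(N-2)} .$$

One always has $\mathfrak r\ge\delta$, and $\mathfrak r=2\delta$ on a half-space. On a convex domain $\mathfrak r\le2\delta$, by comparison with a supporting half-space. In the plane this is Koebe's one-half theorem, on which the planar result of [13] rests. A mean convex domain need not lie on one side of its tangent planes, even locally, but the inequality survives.

**Theorem 1.2.** *For every $y\in\Omega$,*

$$4-|\nabla\mathfrak r(y)|^2\ \ge\ \frac{4\sigma}{N-1}\,\mathfrak r(y)^{N-2}\int_{\partial\Omega}H(x)\,|x-y|^2\,|\nabla_xG(x,y)|^2\,dS_x ,\tag{1.2}$$

*with equality if and only if $\Omega$ is a ball. Moreover,*

$$H\ge0\ \text{ on }\partial\Omega\iff|\nabla\mathfrak r|\le2\ \text{ in }\Omega\iff\mathfrak r\le2\delta\ \text{ in }\Omega .$$

*In this case there is $c=c(\Omega)>0$ such that*

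$$\mathfrak r\le2\delta-c\,\delta^{N+1}.\tag{1.3}$$

The two problems are linked by an exact formula.

**Theorem 1.3.** *One has*

$$\lim_{s\to0}\frac1s\log\frac{\mu_p(\Omega)}{\mu_p(\mathbb R^N_+)}=-\frac{N-2}{N}\log\sup_\Omega\frac{\mathfrak r}{2\delta}.$$

The proof of (1.2) starts from the Bochner formula behind the monotonicity formulas of Colding [7] and Agostiniani–Mazzieri [1]. We apply it after an inversion. The new point is to integrate it against a quadratic weight, chosen so that the boundary term is the mean curvature of the original domain.

That the function $h(y,y)$ governs nearly critical problems is classical; see Rey [12] and Han [9]. Theorem 1.3 alone does not give Theorem 1.1, because $\mathfrak r/2\delta\to1$ at the boundary, at a rate that depends on how flat the boundary is. We therefore turn a minimizer on $\Omega$ into a competitor on the half-space, and bound every error by a small multiple of the deficit $2-\mathfrak r/\delta$ itself.

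### 1.2. Discussion

Theorem 1.1 does not settle the questions of [13] for all $s\in(0,2)$, and our $s_0$ is not explicit. We do not know whether it can be chosen to depend only on $N$.

Some restriction on $s$ is necessary. The tube of radius $\frac{N-2}{N-1}$ around a unit circle in $\mathbb R^N$ has $H\ge0$, and $H$ vanishes at the non-umbilic points of its inner equator. For $N\ge18$ its best constant is attained at $s=1+2/N$ by Theorem B, but not for small $s$.

### 1.3. Structure of this paper

Section 2 contains preliminaries and a boundary expansion of the harmonic radius. Sections 3, 4 and 5 prove Theorems 1.2, 1.3 and 1.1, respectively.

## 2. Preliminary

### 2.1. Green function and bubbles

By Grüter and Widman [8, Theorem 3.3],

$$\begin{aligned}\frac{G(x,y)}{\delta(x)}+|\nabla_xG|&\le C|x-y|^{1-N}\min\Big\{1,\frac{\delta(y)}{|x-y|}\Big\},\\ \frac{|\nabla_yG|}{\delta(x)}+|\nabla_x\nabla_yG|&\le C|x-y|^{-N}.\end{aligned}\tag{2.1}$$

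These bounds and (1.1) hold with the same constants on all dilates of $\Omega$. We also use the lower bound $G(x,y)\ge c(\Omega)\delta(x)\delta(y)$ [4, Lemma 3.2].

Let $W(x)=(N(N-2))^{\frac{N-2}4}(1+|x|^2)^{-\frac{N-2}2}$. Then $-\Delta W=W^{2^*-1}$ and $\int|\nabla W|^2=\int W^{2^*}=S^{N/2}$. Fix a radial nonincreasing function $0\ne\eta\in C_0^\infty(\mathbb R^N)$.

Write $x=(x',x_N)$. A bar denotes the average over the orthogonal transformations of $x'$, and $g^\perp=g-\bar g$. The norm $\|\cdot\|$ is that of $L^2$.

**Lemma 2.1.** *If $\theta\in\mathcal D^{1,2}(\mathbb R^N)$ and $\bar\theta=0$, then*

$$\|\nabla\theta\|^2-(2^*-1)\int W^{2^*-2}\theta^2\ge c\|\nabla\theta\|^2-C\sum_{i<N}\Big(\int\theta\,\partial_i\eta\Big)^2 .$$

*Proof.* By [3, 12], the left side is coercive on the orthogonal complement of $W$, $x\cdot\nabla W+\frac{N-2}2W$ and $\partial_1W,\dots,\partial_NW$, and the $\partial_iW$ lie in its kernel. Since $\bar\theta=0$, we can write $\theta=\sum_{i<N}a_i\partial_iW+\theta_1$ with $\theta_1$ in that complement. As $\int\partial_iW\partial_j\eta$ is a positive multiple of $\delta_{ij}$, we have $|a_i|\le C|\int\theta\,\partial_i\eta|+C\|\nabla\theta_1\|$. ∎

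### 2.2. The harmonic radius near the boundary

Let $y\in\Omega$ have small distance $d$ from $\partial\Omega$, with nearest boundary point $x_0$. Apply a rigid motion and the dilation by $1/d$, so that $x_0=0$ and $y=e:=(0',1)$. We call this the *normalized position* and keep the notation $\Omega,G,\delta,\mathfrak r$. Constants depend only on the original domain.

For a fixed small $\rho_0>0$ and $R=\rho_0/d$, the domain coincides in $B_{8R}$ with $\{x_N>\phi(x')\}$, where $\phi(0)=0$, $\nabla\phi(0)=0$ and $|\nabla\phi|\le\frac1{10}$. Let $\phi_k$ be the homogeneous Taylor term of $\phi$ of degree $k$, and let $|\phi_k|$ be its maximum on the unit ball. Set

$$\beta(t)=\sum_{k=2}^{N+1}|\phi_k|\,t^{k-1}+(dt)^{N+1},\qquad\beta_0(t)=\sum_{k=2}^{N+1}|\bar\phi_k|\,t^{k-1}+(dt)^{N+1}.$$

As functions of $x$, these are evaluated at $r=1+|x|$. By Taylor's theorem, in $B_{8R}$,

$$|\phi|/r+|\nabla\phi|\le C\beta\le Cdr,\qquad|\bar\phi|/r+|\nabla\bar\phi|\le C\beta_0 .$$

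Define

$$\mathcal L=\int_1^R\frac{\beta_0\,dt}{t^{N+1}},\qquad\mathcal Q=\int_1^R\frac{\beta^2\,dt}{t^{N+1}},\qquad\mathcal C=\int_1^R\frac{\beta^3\,dt}{t^{N+1}} .$$

Each of these is at least $cd^N$. Also

$$\beta(1)^2+\int_{B_{2R}}\beta^2r^{-2N}dx\le C\mathcal Q,\qquad\beta_0(1)+\int_{B_{2R}}\beta_0r^{-2N}dx\le C\mathcal L .\tag{2.2}$$

Fix a radial cut-off $\chi\in C_0^\infty(B_{2R})$ with $\chi=1$ on $B_R$ and $|\nabla\chi|\le C/R$. Fix also a smooth $\chi_1$, radial about $e$, equal to $0$ on $B_{1/2}(e)$ and to $1$ outside $B_{3/4}(e)$.

Let $G_0(x)=c_N^{-1}(|x-e|^{2-N}-|x+e|^{2-N})$. The function $v=G_0-G(\cdot,e)$ is harmonic in $\Omega$. We call

$$\mathcal E:=v(e)=c_N^{-1}\big(\mathfrak r(e)^{2-N}-2^{2-N}\big)$$

the *deficit*.

**Lemma 2.2.**
1. *$\mathcal E=\gamma_NH(x_0)d+O(d^2)$, where $\gamma_N>0$ and $H(x_0)$ refers to the original domain. In particular, $\mathfrak r/\delta\to2$ at the boundary.*
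2. *If $H\ge0$, then $\mathcal Q+\mathcal L\le C_1\mathcal E+C_2d^N$.*

*Proof.* Since $v=G_0$ on $\partial\Omega$, Green's formula with the outer normal $\nu$ gives

$$\mathcal E=-\int_{\partial\Omega}G_0\,\partial_\nu G_0+\int_{\partial\Omega}v\,\partial_\nu v=\int(1_{\mathbb R^N_+}-1_\Omega)|\nabla G_0|^2+\int_\Omega|\nabla v|^2 .$$

Let $\varpi(x')=|\nabla G_0(x',0)|^2$, which is radial and comparable to $(1+|x'|)^{-2N}$. The function $|\nabla G_0|^2$ is even in $x_N$. Between $\{x_N=0\}$ and the graph of $\phi$, it therefore differs from $\varpi$ by $O(x_N^2r^{-2N-2})$. The region $|x|>R$ contributes $O(d^N)$. Hence

$$\mathcal E=\int_{|x'|<R}\bar\phi\,\varpi\,dx'+\int_\Omega|\nabla v|^2+O(\mathcal C).\tag{2.3}$$

(1) The function $G_0(x)-\chi(x)G_0(x-\chi_1(x)\phi(x')e)$ has the same boundary values as $v$. Its gradient is $O(\beta r^{-N})$ in $B_R$ and $O(r^{-N})$ outside. By the Dirichlet principle, $\int_\Omega|\nabla v|^2\le C\mathcal Q$. Moreover $\mathcal C\le C\mathcal Q\le Cd^2$, and $\bar\phi=\frac{H(x_0)d}{2(N-1)}|x'|^2+O(d^2|x'|^3)$. Now (1) follows from (2.3).

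(2) Integrate $\operatorname{div}\big(\nabla\phi/\sqrt{1+|\nabla\phi|^2}\big)\ge0$ over balls centered at $0'$. This shows that the radial derivative of $\bar\phi$ is at least $-C\beta^3$. Thus $|\bar\phi|\le\bar\phi+Cr\beta^3$, and (2.3) gives

$$\int_{|x'|<R}|\bar\phi|\,\varpi\,dx'+\int_\Omega|\nabla v|^2\le\mathcal E+C\mathcal C .\tag{2.4}$$

For $g\in C_0^\infty(\mathbb R^N)$, Hardy's inequality with weight $|x|^{-2}$ yields

$$\int g(x',0)^2|x'|^{-1}dx'=-\int_{\mathbb R^N_+}\partial_N(g^2/|x|)\le C\int_{\mathbb R^N_+}|\nabla g|^2 .$$

Apply this to $g=\chi(x)v(x+\phi(x')e)$. On the graph, $|v|=|G_0|\ge c|\phi|(1+|x'|)^{-N}$. Where $\nabla\chi\ne0$, we have $|v|\le CR^{1-N}$ by (2.1). Hence

$$\int_{|x'|<R}\phi^2(1+|x'|)^{-2N-1}dx'\le C\int_\Omega|\nabla v|^2+Cd^N .\tag{2.5}$$

All norms on polynomials of degree at most $N+1$ are equivalent. So, with $A_t=\{t/2<|x'|<t\}$,

$$\beta(t)^2\le Ct^{-N-1}\int_{A_t}\phi^2+C(dt)^{2N+2},\qquad\beta_0(t)\le Ct^{-N}\int_{A_t}|\bar\phi|+C(dt)^{N+1}.$$

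Integrating in $t$ and using (2.4) and (2.5), we get $\mathcal Q+\mathcal L\le C\mathcal E+C\mathcal C+Cd^N$. Finally, split the integral $\mathcal C$ at $t=\tau/d$. Since $\beta\le Cdt$, this gives $\mathcal C\le C\tau\mathcal Q+C_\tau d^N$. Choose $\tau$ small to conclude. ∎

## 3. Proof of Theorem 1.2

**Step 1: Inversion.** Both sides of (1.2) are invariant under translations and dilations, so assume $y=0$ and $\mathfrak r(0)=1$. Let $D$ be the image of $\Omega\setminus\{0\}$ under $z=x/|x|^2$. It is an exterior domain, on which we define

$$\psi(z)=|x|^{N-2}h(x,0)=1-c_N|x|^{N-2}G(x,0),\qquad w=\psi^{-1/(N-2)},\qquad P=|\nabla w|^2 .$$

The function $\psi$ is harmonic, $0<\psi<1$ in $D$, and $\psi=1$ on $\partial D$.

Put $a=-\frac12\nabla\mathfrak r(0)$. The symmetry of $h$ gives $\nabla_xh(0,0)=(N-2)a$. Hence the expansion of $\psi$ at infinity, taken about the point $a$, has no dipole term. Writing $z-a=\varrho\theta$ with $|\theta|=1$, we obtain

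$$w=\varrho\big(1+Y(\theta)\varrho^{-2}+O(\varrho^{-3})\big),\tag{3.1}$$

where $Y$ is a spherical harmonic of degree two. This expansion may be differentiated.

Let $\Sigma_t=\{w=t\}$, $\nu=\nabla w/|\nabla w|$, and $H^*=\operatorname{div}\nu$ on $\Sigma_1=\partial D$. Here $\nu$ points into $D$, and $|dx|^2=|z|^{-4}|dz|^2$. The transformation laws on $\partial D$ are therefore

$$|z|^2H^*=2(N-1)\,z\cdot\nu-H,\qquad P\,dS_z=\sigma^2|x|^2|\nabla_xG|^2\,dS_x .\tag{3.2}$$

**Step 2: Two conserved integrals.** For every regular value $t\ge1$, which includes $t=1$ by Hopf's lemma,

$$\int_{\Sigma_t}|\nabla w|=\sigma t^{N-1},\qquad\int_{\Sigma_t}P\,z\cdot\nu=\sigma t^N .\tag{3.3}$$

The first identity says that the flux of $\nabla\psi$ is constant. For the second, integrate

$$\operatorname{div}\big((z\cdot\nabla\psi)\nabla\psi-\tfrac12|\nabla\psi|^2z\big)=-\tfrac{N-2}2|\nabla\psi|^2$$

over $\{w>t\}$, and use $\int_{\{w>t\}}|\nabla\psi|^2=c_Nt^{2-N}$.

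**Step 3: The Bochner formula.** Let $\ell=w^2/2$. From $\Delta w=(N-1)P/w$ we get $\Delta\ell=NP$. So $E=\nabla^2\ell-P\,I$ is trace-free, and $\operatorname{div}E=(N-1)\nabla P$. Differentiating $|\nabla\ell|^2=2\ell P$ gives $E\nabla\ell=\ell\nabla P$. Taking the divergence, we find $\ell\Delta P-(N-2)\nabla\ell\cdot\nabla P=|E|^2$, that is,

$$\Delta(\psi P)=2w^{-N}|E|^2 .$$

The equation for $w$ also gives

$$\partial_\nu P=2(N-1)P^{3/2}-2H^*P\quad\text{on }\partial D.\tag{3.4}$$

**Step 4: The weighted identity.** Let $\omega=2(N-1)-N\psi>0$. Apply Green's identity to $\psi P$ and $|z|^2\omega$ on $\{1<w<t\}$:

$$2\int_{\{1<w<t\}}|z|^2\omega\,w^{-N}|E|^2=J(t)-J(1)+\int_{\{1<w<t\}}\psi P\,(2N\omega-4N\,z\cdot\nabla\psi),\tag{3.5}$$

where

$$J(t)=\int_{\Sigma_t}\Big[|z|^2\omega\psi\,\partial_\nu P-2(N-1)(N-2)t^{1-N}|z|^2P^{3/2}-2\omega\psi P\,z\cdot\nu\Big].$$

We compare (3.5) with the same identity for the model $w=|z-a|$ on $\{|z-a|>1\}$, for which $E=0$. There are three terms to consider.

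*The volume integral.* By the coarea formula and (3.3), the last integral in (3.5) depends only on $t$ and $N$. So it agrees with its model value.

*The inner boundary.* At $t=1$ we have $\omega=N-2$. By (3.4) the terms with $P^{3/2}$ cancel, and (3.3) gives

$$J(1)=-2(N-2)\Big(\int_{\partial D}|z|^2PH^*+\sigma\Big).$$

For the model, $\int|z|^2PH^*=(N-1)\sigma(1+|a|^2)$.

*The outer boundary.* For large $t$, (3.1) shows that $\Sigma_t$ is a graph over the sphere. On it,

$$\begin{aligned}|z|^2&=t^2+2t\,a\cdot\theta+|a|^2-2Y+O(t^{-1}),& P&=1-2Yt^{-2}+O(t^{-3}),\\ dS&=t^{N-1}\big(1-(N-1)Yt^{-2}+O(t^{-3})\big)d\theta,&\partial_\nu P&=4Yt^{-3}+O(t^{-4}).\end{aligned}$$

Since $Y$ has mean zero, the first two terms of $J(t)$ differ from their model values by $O(1/t)$. The third equals its model value by (3.3).

Subtracting the two identities and letting $t\to\infty$, we obtain

$$\frac1{N-2}\int_D|z|^2\omega\,w^{-N}|E|^2=\int_{\partial D}|z|^2PH^*-(N-1)\sigma(1+|a|^2).$$

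By (3.2) and (3.3), this becomes

$$(N-1)\sigma(1-|a|^2)=\sigma^2\int_{\partial\Omega}H|x|^2|\nabla_xG|^2+\frac1{N-2}\int_D|z|^2\omega\,w^{-N}|E|^2 .$$

As $4(1-|a|^2)=4-|\nabla\mathfrak r(0)|^2$, this proves (1.2).

Equality holds exactly when $E=0$. In that case $P$ is constant, and (3.1) forces $w=|z-a|$, so $\Omega$ is a ball. Conversely, if $\Omega$ is a ball, then $D$ is the exterior of a ball and $E=0$.

**Step 5: The equivalences.** Suppose $H\ge0$. Since $\Omega$ is bounded, $H>0$ on some open part of $\partial\Omega$. On $\partial\Omega$ we have $|\nabla_xG(x,y)|\ge c\,\delta(y)$, and $\mathfrak r\ge\delta$ in $\Omega$. So (1.2) gives $|\nabla\mathfrak r|\le2-c\,\delta^N$.

The function $\mathfrak r$ tends to zero at the boundary by Lemma 2.2. Integrating along a shortest segment to the boundary gives (1.3). In the same way, $|\nabla\mathfrak r|\le2$ implies $\mathfrak r\le2\delta$. Finally, $\mathfrak r\le2\delta$ means $\mathcal E\ge0$, which implies $H\ge0$ by Lemma 2.2(1). ∎

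## 4. Proof of Theorem 1.3

In the three lemmas of this section, $\Omega$ may also be $\mathbb R^N_+$. The quotient defining $\mu_p$ is invariant under dilations. For a given center $y$, write $W_\varepsilon(x)=\varepsilon^{-\frac{N-2}2}W(\frac{x-y}\varepsilon)$. Set $\alpha=\frac{N-2}N$ and

$$m_0=\int W^{2^*-1},\qquad\mathsf a=\frac{m_0^2}{c_NS^{N/2}},\qquad\mathsf b=S^{-N/2}\int W^{2^*}\log W^{-\frac2{N-2}},$$

$$\Lambda(s)=\frac{N(2-s)}{2(N-s)}\log S+\frac sN\Big(1-\log\frac s{N\mathsf a}\Big)-\alpha\mathsf b s .$$

**Lemma 4.1.** *For each $y\in\Omega$, as $s\to0$,*

$$\log\mu_p(\Omega)\le\Lambda(s)-\alpha s\log\frac{\mathfrak r(y)}{\delta(y)}+o(s).$$

*Proof.* Assume $\delta(y)=1$. Choose $\varepsilon$ so that $t:=(\varepsilon/\mathfrak r(y))^{N-2}=s/(N\mathsf a)$, and let $f=W_\varepsilon^{2^*-1}1_{B_{1/2}(y)}$. Testing with $\int G(\cdot,\xi)f(\xi)\,d\xi$ and using Hölder's inequality, we get

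$$\mu_p(\Omega)\iint Gff\le\Big(\int f^{p'}\delta^{\frac s{p-1}}\Big)^{2/p'},\qquad p'=\frac p{p-1}.$$

By the mean value property of $h$ in both variables,

$$\iint Gff=S^{N/2}+O(\varepsilon^N)-c_N^{-1}h(y,y)\Big(\int f\Big)^2=S^{N/2}\big(1-\mathsf at+o(s)\big).$$

By dominated convergence,

$$\int f^{p'}\delta^{\frac s{p-1}}=\int_{B_{1/2}(y)}W_\varepsilon^{2^*}\big(W_\varepsilon^{\frac2{N-2}}\delta\big)^{\frac s{p-1}}=S^{N/2}\varepsilon^{-\frac s{p-1}}\Big(1-\frac{s\,\mathsf b}{p-1}+o(s)\Big).$$

Take logarithms, and use $2/p=\alpha+O(s)$ and $\alpha\log\varepsilon=\frac1N\log t+\alpha\log\mathfrak r(y)$. ∎

Now suppose that $\mu_p(\Omega)$ is attained along a sequence $s\to0$. We omit the index and pass to subsequences freely. Normalize the positive minimizer $u$ so that

$$-\Delta u=f:=u^{p-1}\delta^{-s},\qquad\mathcal N:=\int|\nabla u|^2=\int u^p\delta^{-s}=\mu_p(\Omega)^{\frac p{p-2}} .$$

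**Lemma 4.2.** *There are points $y\in\Omega$ such that, after a dilation making $\delta(y)=1$, the following holds for some $\varepsilon\to0$. The functions $\hat u(x)=\varepsilon^{\frac{N-2}2}u(y+\varepsilon x)$, extended by zero, satisfy*

$$\hat u\to W\ \text{ in }\mathcal D^{1,2}(\mathbb R^N),\qquad\int\hat u\,\nabla\eta=0,\qquad\hat u\le CW .$$

*Proof.* Lemma 4.1 gives $\limsup\mathcal N\le S^{N/2}$. By the inequalities of Hölder and Hardy,

$$\mathcal N\le(C\mathcal N)^{s/2}\Big(\int u^{2^*}\Big)^{1-s/2}.$$

With Sobolev's inequality, this shows that $\mathcal N$ and $\int u^{2^*}$ both tend to $S^{N/2}$. By Lions' theorem [11], suitable translates and dilates $\hat u$ converge to $W$.

The complement of $\Omega$ has positive density at all scales, while $W>0$. So the center lies in $\Omega$, and its distance to the boundary is much larger than the scale of concentration. The function $W*\eta$ has its only maximum at $0$. Moving the center to a maximum point of $\hat u*\eta$ preserves the convergence and gives $\int\hat u\nabla\eta=0$.

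For the pointwise bound we use the argument of Brezis and Kato [5]. Let $\hat\delta$ be the distance function of the domain of $\hat u$. Then $-\Delta\hat u=V\hat u$, where

$$V=\hat u^{p-2}\hat\delta^{-s}\le\hat u^{2^*-2}+\tfrac s2\hat\delta^{-2}.$$

Put $\vartheta=\hat u/W$, $\vartheta_L=\min\{\vartheta,L\}$ and $d\pi=W^{2^*}dx$. For $k\ge1$, test the equation with $\hat u\vartheta_L^{2k-2}$. The function $g=\hat u\vartheta_L^{k-1}$ then satisfies

$$\|\nabla g\|^2\le k\int Vg^2\le k\big(Cs+C\|\hat u^{2^*-2}-W^{2^*-2}\|_{L^{N/2}}\big)\|\nabla g\|^2+k\int W^{2^*-2}g^2 .$$

For fixed $k$, the first term on the right is eventually absorbed. Letting $L\to\infty$ gives $\|\vartheta^k\|_{L^{2^*}(\pi)}\le C_k\|\vartheta^k\|_{L^2(\pi)}$. By iteration, $\vartheta$ is eventually bounded in each $L^k(\pi)$.

By Hardy's inequality, $\hat uW^{-2^*/2}/\hat\delta$ is bounded in $L^2(\pi)$. Therefore

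$$F:=V\hat u\,W^{1-2^*}=\vartheta^{p-1-s}\big(\hat uW^{-2^*/2}/\hat\delta\big)^s$$

is bounded in $L^N(\pi)$. Comparison with the Newtonian potential gives

$$\vartheta(x)\le C\int\frac{|x-\xi|^{2-N}}{W(x)W(\xi)}F(\xi)\,d\pi(\xi).$$

Under stereographic projection, this kernel is a multiple of the chordal distance to the power $2-N$. It is thus bounded in $L^{N/(N-1)}(\pi)$, uniformly in $x$, and $\vartheta\le C$. ∎

**Lemma 4.3.** *In the situation of Lemma 4.2, $\varepsilon^{N-2}$ is comparable to $s$, and*

$$\log\mu_p(\Omega)\ge\Lambda(s)-\alpha s\log\frac{\mathfrak r(y)}{\delta(y)}+o(s).$$

*Proof.* For $0\le\kappa\le\frac12$, let

$$Z(\kappa)=\int\hat u(x)^{2^*-\frac{2\kappa}{N-2}}\,\delta(y+\varepsilon x)^{-\kappa}\,dx .$$

We have $\hat u\le CW$, and $\int_{\Omega\cap B_t(y)}\delta^{-\kappa}\le Ct^{N-\kappa}$ for $t\ge\frac12$. So the region $|x|>\frac1{2\varepsilon}$ contributes $O(\varepsilon^{N-2\kappa})$, and $Z(\kappa)\to\int W^{2^*-2\kappa/(N-2)}$ uniformly in $\kappa$. Since $\mathcal N=\varepsilon^sZ(s)$, it follows that $\varepsilon^s\to1$.

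Let $q=\frac{2N}{N+2}$. Then $\int f^q=\varepsilon^{sq}Z(sq)$. As $\log Z$ is convex, its difference quotient on $[s,sq]$ is at most that on $[s,\kappa_0]$, for any fixed $\kappa_0>0$. Letting $s\to0$ and then $\kappa_0\to0$, we obtain

$$\log\int f^q\le\log\mathcal N+s(q-1)(\log\varepsilon+\mathsf b)+o(s).$$

The dual form of Sobolev's inequality gives

$$\mathcal N+c_N^{-1}\iint hff=c_N^{-1}\iint|x-\xi|^{2-N}f(x)f(\xi)\le S^{-1}\|f\|_{L^q}^2 .$$

For each fixed $\tau\in(0,\frac12]$, dominated convergence gives

$$\int_{B_\tau(y)}f=(m_0+o(1))\,\varepsilon^{\frac{N-2}2}.\tag{4.1}$$

Also $h\ge0$, and $h\ge(1-C\tau)h(y,y)$ on $B_\tau(y)\times B_\tau(y)$ by Harnack's inequality. With $t=(\varepsilon/\mathfrak r(y))^{N-2}$, these estimates combine to give

$$\tfrac2N\log\mathcal N\ge\log S+(1+o(1))\mathsf at-\alpha s(\log\varepsilon+\mathsf b)+o(s).$$

Multiply by $\frac{N(2-s)}{2(N-s)}=1+O(s)$ and put $\theta=N\mathsf at/s$. This gives

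$$\log\mu_p(\Omega)\ge\Lambda(s)-\alpha s\log\mathfrak r(y)+\frac sN\big((1+o(1))\theta-1-\log\theta\big)+o(s).$$

The infimum of the bracket over $\theta>0$ is $o(1)$, which proves the stated inequality. Since $1\le\mathfrak r/\delta\le C$, comparison with Lemma 4.1 shows that $\theta$ stays in a compact subset of $(0,\infty)$. ∎

*Proof of Theorem 1.3.* On the half-space a minimizer exists and $\mathfrak r=2\delta$. Lemmas 4.1 and 4.3 therefore give

$$\log\mu_p(\mathbb R^N_+)=\Lambda(s)-\alpha s\log2+o(s).\tag{4.2}$$

The upper bound in the theorem now follows from Lemma 4.1. The lower bound follows from Lemma 4.3 when $\mu_p(\Omega)$ is attained. When it is not attained, it equals $\mu_p(\mathbb R^N_+)$, and the lower bound holds because $\sup\mathfrak r/2\delta\ge1$. ∎

## 5. Proof of Theorem 1.1

Theorems A and B give (3) ⇒ (2) ⇒ (1). To prove (1) ⇒ (3), suppose that $H\ge0$ and that $\mu_p(\Omega)$ is attained along a sequence $s\to0$. Let $u,f,y,\varepsilon$ be as in Section 4, and let $d$ be the distance from $y$ to the boundary in the original domain.

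By Lemma 4.3, (4.2) and Theorem A, $\liminf\mathfrak r(y)/\delta(y)\ge2$. So $d\to0$ by (1.3). Put $\Omega$ in normalized position, with $y=e$. Inequality (1.3) gives $\mathcal E\ge cd^N$, and Lemma 2.2 then gives

$$\mathcal Q+\mathcal L\le C\mathcal E,\qquad0<\mathcal E\to0 .\tag{5.1}$$

Let $M=\int_{B_{1/4}(e)}f$. By (4.1) and Lemma 4.3, the quantities $M^2$, $\varepsilon^{N-2}$ and $s$ are comparable. We shall construct a function on $\mathbb R^N_+$ whose quotient is less than $\mu_p(\Omega)$.

**Step 1: The minimizer away from its peak.** Fix $k\in C_0^\infty(B_{1/4}(e))$, radial about $e$, with $\int k=1$. Let $G^k$ and $G_0^k$ be its Green potentials in $\Omega$ and in $\mathbb R^N_+$. By the mean value property, they equal $G(\cdot,e)$ and $G_0$ outside $B_{1/4}(e)$, and $G_0^k-G^k=v$ in $B_{1/2}(e)$.

Say that $\xi\in H^1_0(\Omega)$ has *size* $m$ if

$$|\xi|/\delta+|\nabla\xi|\le m\,r^{-N}\quad\text{in }\Omega\setminus B_{1/2}(e).$$

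By (2.1), $G^k$ has size $C$. We claim that $\zeta:=u-MG^k$ has size $o(M)$.

For $x\notin B_{1/2}(e)$,

$$\zeta(x)=\int_{B_{1/4}(e)}\big(G(x,y)-G(x,e)\big)f(y)\,dy+\int_{\Omega\setminus B_{1/4}(e)}G(x,y)f(y)\,dy .$$

By (2.1), the first term has size $C\int_{B_{1/4}(e)}|y-e|f\le C\varepsilon M$. In the second term,

$$f(y)\le C\varepsilon^{2-s}M(1+|y|)^{-N-2+2s}\delta(y)^{-s}.$$

Where $|x-y|\le r/2$, bound the minimum in (2.1) by $(\delta(y)/|x-y|)^s$. Elsewhere bound it by $\delta(y)/|x-y|$, and use $\delta(y)\le|y|$. The second term then has size $C\varepsilon^{2-s}M$, which proves the claim.

**Step 2: Flattening.** Define $\Phi(x)=x+\chi_1(x)\phi(x')e$ on $B_{2R}^+=B_{2R}\cap\mathbb R^N_+$. It is a diffeomorphism onto a part of $\Omega$, and it is the identity on $B_{1/2}(e)$. Let $J=\det D\Phi$. Put $\lambda=s|x-e|$ on $B_{1/2}(e)$ and $\lambda=1$ elsewhere.

The distance to a graph of slope at most $b$ equals the vertical distance up to a factor $1+O(b^2)$. Hence

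$$\delta\circ\Phi=\big(x_N-(1-\chi_1)\phi\big)\big(1+O(\beta^2)\big).$$

On $B_{1/2}(e)$ the error improves to $O(\beta^2|x'|^2)$, because $\nabla\phi(0)=0$. It follows that

$$J\,D\Phi^{-1}D\Phi^{-T}=I+A[\phi]+O(\beta^2),\qquad J\,x_N^s(\delta\circ\Phi)^{-s}=1+\kappa[\phi]+O(\lambda\beta^2),\tag{5.2}$$

where

$$A[\phi]=\partial_N(\chi_1\phi)I-e\otimes\nabla(\chi_1\phi)-\nabla(\chi_1\phi)\otimes e,\qquad\kappa[\phi]=\partial_N(\chi_1\phi)+s(1-\chi_1)\frac\phi{x_N}.$$

The matrix in (5.2) equals $I$ on $B_{1/2}(e)$. We have $|A[\phi]|\le C\beta$ and $|\kappa[\phi]|\le C\lambda\beta$, and the same bounds hold with $\bar\phi$ and $\beta_0$. Both expressions are linear in $\phi$ and commute with orthogonal transformations of $x'$. Against axially symmetric functions, we may therefore replace $\phi$ by $\bar\phi$.

For $\xi\in H^1_0(\Omega)$ and $\theta\in\mathcal D^{1,2}_0(\mathbb R^N_+)$, let $T\xi=\chi\cdot(\xi\circ\Phi)$ and $T^*\theta=(\chi\theta)\circ\Phi^{-1}$.

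**Claim 1.** *If $\xi_1,\xi_2$ have sizes $m_1,m_2$, then*

$$\Big|\int\nabla T\xi_1\cdot\nabla\theta-\int\nabla\xi_1\cdot\nabla T^*\theta\Big|\le Cm_1\mathcal E^{1/2}\|\nabla\theta\|,\tag{5.3}$$

$$\begin{aligned}\Big|\int\nabla T\xi_1\cdot\nabla T\xi_2-\int\nabla\xi_1\cdot\nabla\xi_2\Big|\le{}&Cm_1m_2\mathcal E\\&+C\mathcal E^{1/2}\big(m_1\|\nabla(T\xi_2)^\perp\|+m_2\|\nabla(T\xi_1)^\perp\|\big).\end{aligned}\tag{5.4}$$

*Proof.* Outside $B_{R/2}$, the gradients of $\xi_i$ and $T\xi_i$ have $L^2$ norm at most $Cm_id^{N/2}\le Cm_i\mathcal E^{1/2}$. Also $\|\nabla T^*\theta\|\le C\|\nabla\theta\|$. This handles the regions where the cut-off acts.

On $B_R^+$, change variables using (5.2). Then (5.3) follows from the Cauchy–Schwarz inequality, (2.2) and (5.1).

For (5.4), the error $O(\beta^2)$ contributes at most $Cm_1m_2\mathcal Q$. In the term with $A[\phi]$, split each $T\xi_i$ into its average and its remainder. The product of the two averages contributes at most $Cm_1m_2\mathcal L$, since $\phi$ may be replaced by $\bar\phi$. The other products are bounded by the Cauchy–Schwarz inequality. ∎

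**Step 3: The competitor and its equation.** Define

$$u_1=Tu,\qquad\tilde v=G_0^k-TG^k,\qquad\tilde u=T\zeta+MG_0^k=u_1+M\tilde v .$$

Apply (5.3) with $\xi_1=G^k$ and $\theta=\tilde v$. Since $\tilde v=v$ is harmonic in $B_{1/2}(e)$, we obtain

$$\|\nabla\tilde v\|+\sup_{B_{1/4}(e)}|\tilde v|\le C\mathcal E^{1/2},\qquad\int k\tilde v=\mathcal E .\tag{5.5}$$

Let $\Theta=W_\varepsilon$ on $B_{1/2}(e)$ and $\Theta=Mx_Nr^{-N}$ elsewhere. By Lemma 4.2 and Step 1, $u\circ\Phi\le C\Theta$. We have

$$\begin{aligned}\int_{B_{2R}^+}\Theta^{p-1}x_N^{-s}\lambda\beta\,|\theta|&\le o(M)\,\mathcal E^{1/2}\|\nabla\theta\|,\\ \int_{B_{2R}^+}\Theta^px_N^{-s}\lambda\,(\beta^2+\beta_0)&=o(M^2\mathcal E).\end{aligned}\tag{5.6}$$

To see this on $B_{1/2}(e)$, use $s\le CM^2$, Sobolev's inequality, and $\int W_\varepsilon^p|x-e|\to0$. Outside that ball, $(N-1)p\ge2N$ for small $s$, so

$$\Theta^{p-1}x_N^{1-s}\le M^{p-1}r^{-N},\qquad\Theta^px_N^{-s}\le M^pr^{-2N}.$$

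Now use Hardy's inequality $\|\theta/x_N\|\le2\|\nabla\theta\|$, together with (2.2) and (5.1).

Since $-\Delta\zeta=f-Mk$, estimate (5.3) gives

$$\int\nabla\tilde u\cdot\nabla\theta=\int f\,T^*\theta+o(M)\mathcal E^{1/2}\|\nabla\theta\| .$$

Change variables, and note that $\beta\ge c$ wherever $\chi\ne1$. By (5.2) and (5.6), uniformly in $\theta$,

$$\int\nabla\tilde u\cdot\nabla\theta=\int u_1^{p-1}x_N^{-s}\theta+o(M)\,\mathcal E^{1/2}\|\nabla\theta\| .\tag{5.7}$$

**Step 4: The competitor is almost axially symmetric.**

**Claim 2.** $\|\nabla\tilde u^\perp\|=o(M\mathcal E^{1/2})$.

*Proof.* Take $\theta=\tilde u^\perp$ in (5.7). We may subtract $\bar u_1^{\,p-1}$ from $u_1^{p-1}$, since $\bar\theta=0$. Write

$$(u_1^{p-1}-\bar u_1^{\,p-1})x_N^{-s}=Vu_1^\perp,\qquad u_1^\perp=\theta-M\tilde v^\perp,$$

with $V=(p-1)x_N^{-s}\int_0^1(\bar u_1+tu_1^\perp)^{p-2}dt$. Then

$$\|\nabla\theta\|^2=\int V\theta^2-M\int V\tilde v^\perp\theta+o(M)\mathcal E^{1/2}\|\nabla\theta\| .$$

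We have $0\le V\le C\Theta^{p-2}x_N^{-s}$. So $V\le o(1)x_N^{-2}$ outside $B_{1/4}(e)$. On $B_{1/4}(e)$, Lemma 4.2, the limit $\varepsilon^s\to1$ and dominated convergence give

$$\|V-(2^*-1)W_\varepsilon^{2^*-2}\|_{L^{N/2}}\to0,\qquad\|V\|_{L^1}\to0 .$$

By Hardy's and Sobolev's inequalities and (5.5),

$$\int V\theta^2\le(2^*-1)\int W_\varepsilon^{2^*-2}\theta^2+o(1)\|\nabla\theta\|^2,\qquad\int V(\tilde v^\perp)^2=o(\mathcal E).$$

Hence

$$\|\nabla\theta\|^2-(2^*-1)\int W_\varepsilon^{2^*-2}\theta^2\le o(1)\|\nabla\theta\|^2+o(M)\mathcal E^{1/2}\|\nabla\theta\| .$$

Apply Lemma 2.1 to $\hat\theta(x)=\varepsilon^{\frac{N-2}2}\theta(e+\varepsilon x)$. Near $e$ we have $\tilde u=u+M\tilde v$. Moreover $\int\hat u\nabla\eta=0$, and axially symmetric functions are orthogonal to $\partial_i\eta$ for $i<N$. So (5.5) gives

$$\int\hat\theta\,\partial_i\eta=O\big(\varepsilon^{\frac{N-2}2}M\mathcal E^{1/2}\big)=o(M\mathcal E^{1/2}),\qquad i<N .$$

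The claim follows. ∎

**Step 5: Comparison of the quotients.** Note that $(T\zeta)^\perp=\tilde u^\perp$ and $(TG^k)^\perp=-\tilde v^\perp$. Expand $\|\nabla u\|^2$ and $\|\nabla\tilde u\|^2$. Both cross terms equal $2M\int k\zeta$. So (5.4), (5.5) and Claim 2 give

$$\|\nabla\tilde u\|^2-\mathcal N=M^2\int k\tilde v+\|\nabla T\zeta\|^2-\|\nabla\zeta\|^2=(1+o(1))M^2\mathcal E .\tag{5.8}$$

In the same way,

$$\int\nabla T\zeta\cdot\nabla\tilde v=\int\nabla\zeta\cdot\nabla G^k-\int\nabla T\zeta\cdot\nabla TG^k=o(M\mathcal E).$$

Therefore (5.7), with $\theta=\tilde v$, gives

$$\int u_1^{p-1}x_N^{-s}\tilde v=\int\nabla\tilde u\cdot\nabla\tilde v+o(M\mathcal E)=(1+o(1))M\mathcal E .\tag{5.9}$$

Outside $B_{R/2}$, the integrals of $u^p\delta^{-s}$ and $u_1^px_N^{-s}$ are $O(M^pd^N)=o(M^2\mathcal E)$. So by (5.2) and (5.6),

$$\mathcal N-\int u_1^px_N^{-s}=\int\bar u_1^{\,p}x_N^{-s}\kappa[\bar\phi]+\int(u_1^p-\bar u_1^{\,p})x_N^{-s}\kappa[\phi]+o(M^2\mathcal E).$$

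The first integral on the right is $o(M^2\mathcal E)$ by (5.6). So is the second, because $|u_1^p-\bar u_1^{\,p}|\le C\Theta^{p-1}|u_1^\perp|$ and $\|\nabla u_1^\perp\|\le CM\mathcal E^{1/2}$. By convexity and (5.9),

$$\int|\tilde u|^px_N^{-s}\ge\int u_1^px_N^{-s}+pM\int u_1^{p-1}x_N^{-s}\tilde v=\mathcal N+(p+o(1))M^2\mathcal E .\tag{5.10}$$

Combining (5.8) and (5.10), we obtain

$$\mu_p(\mathbb R^N_+)\le\frac{\|\nabla\tilde u\|^2}{\big(\int|\tilde u|^px_N^{-s}\big)^{2/p}}\le\mu_p(\Omega)\Big(1-(1+o(1))\frac{M^2\mathcal E}{\mathcal N}\Big)<\mu_p(\Omega).$$

This contradicts Theorem A and completes the proof. ∎
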